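\documentclass[onecolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}{Construction}
\renewcommand{\theconstruction}{\Alph{construction}}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Gsi}{\Gamma_{\mathrm{si}}}
\newcommand{\fr}{\operatorname{fr}}
\newcommand{\eps}{\epsilon}
\newcommand{\lne}{\ln(1/\epsilon)}
\newcommand{\States}{\mathsf{states}}
\newcommand{\Edges}{\mathsf{edges}}
\newcommand{\Delay}{\mathsf{delay}}
\newcommand{\Window}{\mathsf{window}}
\newcommand{\Span}{\mathsf{span}}

\begin{document}

\title{\textbf{The Complexity of Encoding Semiconstrained Systems}}
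\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A semiconstrained system limits the frequencies of offending subwords. Elishco, Meyerovitch and Schwartz showed that fixed-rate finite-state encoders approach its capacity $C$, and asked for bounds and trade-offs on their states, edges, anticipation and memory. We answer this question for convex systems whose semiconstraints cost capacity, under mild assumptions that allow zero constraints and equality constraints. Let $V$ be the varentropy rate of the maxentropic Markov chain, and let $W=\pi\sqrt{V/(2\eps)}$. At a gap of $\eps$ nats from capacity, the smallest encoder has $e^{W}$ edges, up to a factor polynomial in $1/\eps$. The least number of states is $e^{(1+o(1))W}$ for every block length between a constant times $\lne$ and $o(1/\eps)$. The least decoding delay and the shortest sliding-block decoder window are both $W/C+O(\lne)$ symbols, which is roughly the square root of the length that a block encoder needs. However, the memory and the anticipation of a sliding-block decoder cannot both be short: the least possible value of the larger one is $\Theta(\eps^{-1}\lne)$.
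\end{abstract}

\section{Introduction}

\IEEEPARstart{C}{onstrained} codes protect a storage or communication channel by never emitting certain offending subwords. When these subwords are harmful only in quantity, it is cheaper to bound their frequencies. This leads to the \emph{semiconstrained systems (SCS)} of \cite{EMS16a}, which are closely related to channels with cost constraints \cite{KN96}, weakly constrained codes \cite{BS17}, and distribution matching \cite{SB16}.

Most capacity-approaching encoders for such systems are block encoders. Examples include constant-composition codes \cite{SB16}, row-by-row codes \cite{BS17}, and the recent Eulerian-cycle codes of \cite{MJKL26}. With blocks of length $q$, a constant-composition code loses order $(\ln q)/q$ in rate. For binary distribution matching, it was shown in \cite{SG17} that no block code has a smaller order of loss.

Elishco, Meyerovitch and Schwartz \cite{EMS16b} brought the finite-state encoders of classical constrained coding into this setting. They found fully constrained systems that are eventually contained in a given SCS and approach its capacity. State splitting \cite{ACH83} then yields fixed-rate encoders that work on every input. They left open how many states and edges such encoders need, how much anticipation and memory, and how these parameters trade off.

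For a \emph{given} fully constrained system these parameters are well studied. Marcus and Roth \cite{MR91} bounded the number of states and the anticipation from below in terms of approximate eigenvectors, and \cite{AMR95,Ash96} constructed encoders with small look-ahead. These results do not settle the question for an SCS, since the fully constrained system is now chosen by the designer and must change as the rate approaches capacity.

In this work we show that the answer is governed by two numbers: the capacity $C$, and the varentropy rate $V$ of the maxentropic Markov chain. For a gap of $\eps$ nats per symbol from capacity, define
\begin{equation}\label{eq:W}
W=W(\eps)=\pi\sqrt{\frac{V}{2\eps}}.
\end{equation}
We prove that the logarithm of the least number of edges, $C$ times the least decoding delay, and $C$ times the shortest sliding-block decoder window all equal $W+O(\lne)$. The least number of states is $e^{(1+o(1))W}$ over a wide range of block lengths (Theorem~\ref{th:main}). Thus the best encoder with delay $d$ has the gap $(1+o(1))\pi^2V/(2C^2d^2)$, in place of the order $(\ln d)/d$ of block encoders. A single encoder is optimal in states, edges and delay. In contrast, a sliding-block decoder must reach order $\eps^{-1}\lne$ symbols into the past or into the future (Theorem~\ref{th:span}). The upper bounds hold for every input, whereas the lower bounds hold even if the semiconstraints are imposed only on average.

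The reason for \eqref{eq:W} is that the information carried by maxentropic symbols fluctuates like a random walk of variance $V$, while the input arrives at a fixed rate. An encoder with $N$ states can absorb a discrepancy of only $\ln N$. Confining the walk to an interval of length $L$ costs about $\pi^2V/(2L^2)$ in entropy. Inverse-square laws with a similar origin are known for bounded running digital sums \cite{Chi70}, for buffers in lossy compression and in fading channels \cite{Tse94,BG02}, and for fronts with a cutoff \cite{BD97}. Restricting an enumerative trellis to a band was proposed for shaping in \cite{GWA22}. We are not aware of earlier matching bounds for encoders of an SCS or of a cost-constrained channel.

The rest of the paper proceeds as follows. Section~\ref{sec:defs} fixes notation and develops the estimates we need on the information walk. Section~\ref{sec:below} proves the lower bounds. Section~\ref{sec:above} gives two constructions that meet them. Section~\ref{sec:span} treats memory and anticipation together, and Section~\ref{sec:conc} lists what remains open.

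\section{Preliminaries}\label{sec:defs}

Rates are measured in nats. The system $\Gamma$ is fixed throughout. The letter $c$ denotes a large constant that depends only on $\Gamma$ and may change from line to line. Constants in asymptotic notation also depend only on $\Gamma$.

\subsection{Semiconstrained Systems}

Let $\Sigma$ be a finite alphabet. For a word $\omega$, let $\fr^k_\omega\in\cP(\Sigma^k)$ be the empirical distribution of its subwords of length $k$. An SCS is a set $\Gamma\subseteq\cP(\Sigma^k)$, and $\omega$ is \emph{admissible} if $\fr^k_\omega\in\Gamma$. A measure on $\Sigma^k$ is \emph{shift invariant} if its marginals on the first and on the last $k-1$ letters agree. Let $\Gsi$ be the set of shift-invariant members of $\Gamma$.

Let $\cD$ be the set of $k$-tuples that have positive mass under some member of $\Gsi$. We view $\cD$ as the edge set of a subgraph $H$ of the De-Bruijn graph. The edge $\phi=a_1\dots a_k$ goes from $\phi^-=a_1\dots a_{k-1}$ to $\phi^+=a_2\dots a_k$ and has label $a_k$. For a shift-invariant $\eta$ on $\cD$, put $\eta(v)=\sum_{\phi^-=v}\eta(\phi)$ and
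\[
h(\eta)=-\sum_{\phi\in\cD}\eta(\phi)\ln\frac{\eta(\phi)}{\eta(\phi^-)},\qquad C=\max_{\eta\in\Gsi}h(\eta).
\]
For closed convex fat systems, $C$ is the capacity \cite{EMS16a,EMS16b}. Here \emph{fat} means that $\Gsi$ is the closure of its interior in the set of shift-invariant measures. Let $C_H$ be the exponential growth rate of the number of paths in $H$.

\begin{definition}
An SCS $\Gamma$ is \emph{proper} if it is closed and convex, $\Gsi$ is non-empty and its rational points are dense in it, $H$ is strongly connected and aperiodic, and $C<C_H$.
\end{definition}

Every closed convex fat SCS with $\Gsi\neq\emptyset$ that excludes the uniform measure is proper. The definition also allows forbidden words and rational equality constraints. From now on $\Gamma$ is proper.

For $g\in\R^{\cD}$ we write $\eta(g)=\sum_\phi\eta(\phi)g(\phi)$. For a path $\gamma$ we write $g(\gamma)$ for the sum of $g$ along it, and $\nu(\gamma)\in\mathbb{Z}^{\cD}$ for its vector of edge counts. A \emph{coboundary} is a function of the form $g_0(\phi^+)-g_0(\phi^-)$. A \emph{circulation} is a vector in $\R^\cD$ orthogonal to all coboundaries.

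\begin{lemma}\label{lem:max}
The function $h$ has a unique maximizer $\eta^*$ in $\Gsi$, and $\eta^*$ is positive on $\cD$. Put $P(\phi)=\eta^*(\phi)/\eta^*(\phi^-)$ and $y(\phi)=-\ln P(\phi)-C$. Then:
\begin{enumerate}
\item $\eta^*(y)=0$, and $\eta(y)\le0$ for all $\eta\in\Gsi$.
\item $C>0$, and $y$ is not a coboundary.
\item There is an integer $d_0$ such that, for each large multiple $T$ of $d_0$, the relative interior of $\Gsi$ contains a measure $\eta_T$ with $T\eta_T$ integral and $\|\eta_T-\eta^*\|=O(1/T)$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Let $\eta_1$ be a rational point in the relative interior of $\Gsi$. It is positive on $\cD$. Suppose a maximizer $\eta^*$ is not positive. By strong connectivity, some edge of mass zero leaves a vertex of positive mass. Then $h((1-t)\eta^*+t\eta_1)\ge C+c^{-1}t\ln(1/t)-O(t)$, which is impossible for small $t$.

The gradient of $h$ at $\eta^*$ is $-\ln P$, so the first claim is the first-order optimality condition. For $\eta\in\Gsi$, the value $h(\eta)$ is $C+\eta(y)$ minus the conditional divergence of $\eta$ from $P$. This gives uniqueness.

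If $C=0$ then all out-degrees are $1$, and $C_H=0$. If $y$ is a coboundary then every path of length $j$ has probability $\Theta(e^{-Cj})$, and $C_H=C$. Both contradict $C<C_H$.

Finally, let $d_0$ be the denominator of $\eta_1$. The affine hull of $\Gsi$ is rational, so its points with denominator $T$ are $O(1/T)$-dense in it. By convexity, $\Gsi$ contains a relative ball of radius $A/(cT)$ around $(1-A/T)\eta^*+(A/T)\eta_1$. Take $A$ to be a large constant.
\end{IEEEproof}

We write $P(\gamma)$ for the product of $P$ along $\gamma$. Thus $P$ is a Markov chain on $H$, and
\begin{equation}\label{eq:Py}
P(\gamma)=e^{-C|\gamma|-y(\gamma)}.
\end{equation}
The \emph{varentropy rate} is $V=\lim_j\frac1j\operatorname{Var}y(\gamma)$, where $\gamma$ is a path of length $j$ drawn from $P$.

\subsection{Encoders}

We use the standard model of \cite{MRS01}, with an input alphabet $[n]=\{0,\dots,n-1\}$, $n\ge2$. The $p:q$ encoders of \cite{EMS16b} have $n=2^p$.

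\begin{definition}
A \emph{$(q,n)$-encoder} is a finite directed graph whose edges are labeled by \emph{blocks} from $\Sigma^q$. The edges leaving each state are in bijection with the input symbols $[n]$. The graph is \emph{lossless}: distinct paths with the same initial state and the same final state have distinct labels. Its \emph{rate} is $(\ln n)/q$. It is an \emph{encoder for $\Gamma$} if the distance from $\fr^k_\omega$ to $\Gamma$ tends to $0$, uniformly over its output words $\omega$, as $|\omega|\to\infty$.
\end{definition}

An encoder has \emph{anticipation} $a$ if the initial state and the labels of a path of $a+1$ edges determine its first edge. Its \emph{delay} is then $(a+1)q$ symbols.

A \emph{sliding-block decoder} with memory $m$ and anticipation $a$, where $a\ge0$ and $m\ge-a$, is a function $D$ such that $u_t=D(x_{t-m},\dots,x_{t+a})$ along every bi-infinite path with inputs $u_t$ and output blocks $x_t$. Negative memory corresponds to an encoder that looks ahead. The \emph{window} of the decoder is $(m+a+1)q$ symbols, and its \emph{span} is $(\max\{m,0\}+a+1)q$ symbols. Our goal is to determine the following functions.

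\begin{definition}
Among all encoders for $\Gamma$ of rate at least $C-\eps$, let $\Edges(\eps)$, $\Delay(\eps)$, $\Window(\eps)$ and $\Span(\eps)$ be the least number of edges, delay, window and span, respectively. Let $\States(q,\eps)$ be the least number of states among those with block length $q$.
\end{definition}

The block length is fixed in the last function because one state suffices when $q$ is large enough.

\subsection{The Information Walk}

We recall some standard facts on finite Markov chains \cite{Nag61}, \cite[Ch.~4]{PP90}. For $g\in\mathbb{C}^\cD$ near $0$, the matrix with edge weights $P(\phi)e^{g(\phi)}$ has a simple leading eigenvalue $e^{\Lambda(g)}$ and a right eigenvector $r_g$. Both are analytic in $g$ and real for real $g$, with $\Lambda(0)=0$ and $r_0\equiv1$. If $\eta^*(g)=0$ then $\Lambda(g)=\frac12\sigma^2(g)+O(\|g\|^3)$. For real $g$, the quadratic form $\sigma^2(g)$ is the asymptotic variance, and it vanishes only on coboundaries. In particular, $V=\sigma^2(y)>0$.

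Let $\gamma$ be a path of length $j$ drawn from $P$, starting at any vertex. The Azuma and Berry--Esseen inequalities give, for every $r>0$ and every interval $I$,
\begin{equation}\label{eq:tails}
\Pr(|y(\gamma)|>r)\le ce^{-r^2/(cj)},\qquad \Pr(y(\gamma)\in I)\le\frac{c(|I|+1)}{\sqrt j}.
\end{equation}

Fix a subspace $F\subseteq\{f\in\R^\cD:\eta^*(f)=0\}$ such that
\begin{equation}\label{eq:split}
\R^\cD=\{\text{constants}\}\oplus\{\text{coboundaries}\}\oplus\R y\oplus F.
\end{equation}
Then $\sigma^2$ is positive definite on $\R y\oplus F$. For a real number $d$, put $y_d=y+d$. The next lemma provides an exact sine-shaped eigenfunction for the walk.

\begin{lemma}\label{lem:eigen}
Let $\theta>0$ be small, let $f\in F$ with $\|f\|\le\theta$, and let $|d|\le\theta^2$. There are a real $\lambda$ and a function
\[
\psi(v,Y)=e^{sY}\rho(v)\sin\bigl(\theta(Y+\beta(v))\bigr),
\]
with $s=O(\theta^2+\|f\|)$, $\frac12\le\rho\le2$, and $|\beta|\le\beta_0$ for a constant $\beta_0$, such that for all vertices $v$ and $Y\in\R$,
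\begin{equation}\label{eq:eigen}
\sum_{\phi^-=v}P(\phi)e^{f(\phi)}\psi(\phi^+,Y+y_d(\phi))=e^{\lambda}\psi(v,Y).
\end{equation}
Moreover,
\begin{equation}\label{eq:lambda}
c^{-1}\|f\|^2-c\theta^3\le\lambda+\tfrac12V\theta^2\le c\|f\|^2+c\theta^3.
\end{equation}
\end{lemma}

\begin{IEEEproof}
Put $z=s+i\theta$ and $g=zy+f$. We choose $s$ so that $\lambda=\Lambda(g)+zd$ is real. The function $\theta^{-1}\operatorname{Im}\Lambda(g)+d$ is real-analytic in $(s,\theta,f,d)$ near the origin and even in $\theta$. At the origin it vanishes, and its derivative in $s$ is $V$. By the implicit function theorem it has a zero $s=O(\theta^2+\|f\|+|d|)$.

Let $\psi(v,Y)=\operatorname{Im}(e^{zY}r_g(v))$. Then \eqref{eq:eigen} is the imaginary part of the eigenvector equation. Since $r_g$ is positive when $\theta=0$, its argument is $O(\theta)$, so $\psi$ has the stated form. Taking real parts gives
\[
\lambda=\tfrac12\sigma^2(sy+f)-\tfrac12V\theta^2+O(\theta^3),
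\]
and \eqref{eq:lambda} follows.
\end{IEEEproof}

\begin{corollary}\label{cor:confine}
Let $L$ be large, $\theta=\pi/L$, $f\in F$ with $\|f\|\le\theta/2$, and $|d|\le\theta^2/2$. Let $I$ be an interval of length $L+O(1)$. Summing over the paths $\gamma$ of length $j$ from a given vertex all of whose prefixes have $y_d$-value in $I$,
\[
\sum_\gamma P(\gamma)e^{f(\gamma)}\le cL\exp\Bigl(j\bigl(-\tfrac12V\theta^2+c\|f\|^2+c\theta^3\bigr)\Bigr).
\]
\end{corollary}

\begin{IEEEproof}
Apply Lemma~\ref{lem:eigen} with $\theta'=\pi/(L+A)$ for a large constant $A$, and translate $I$ to the middle of $(0,L+A)$. Then $1/(cL)\le\psi\le c$ on $I$, and $\psi\ge0$ within one step of $I$. Iterate \eqref{eq:eigen}, discarding the terms that leave $I$.
\end{IEEEproof}

\section{Bounding the Complexity from Below}\label{sec:below}

All the lower bounds in this section come from one property of the output process: no segment of it is much more likely than the rate allows.

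\begin{definition}
Let $X$ be a two-sided process over $\Sigma$ whose law is invariant under a shift by $q$. Let $\eta_X$ be the law of its $k$-tuples, averaged over the $q$ phases. For $K\ge1$, we call $X$ \emph{$(q,R,K)$-diffuse} if
\[
\Pr(X_1\dots X_j=\omega)\le Ke^{-Rj}
\]
for every multiple $j$ of $q$ and every $\omega\in\Sigma^j$.
\end{definition}

If $\eta_X\in\Gamma$, then $X$ traces a path in $H$. By Lemma~\ref{lem:max}, its first $T$ edges form a path $\gamma$ with
\begin{equation}\label{eq:cross}
\E\,y(\gamma)\le0,\qquad \E[-\ln P(\gamma)]\le CT,
\end{equation}
whenever $q$ divides $T$. If $X$ is also diffuse, the entropy of $\gamma$ is at least $RT-\ln K$. Gibbs' inequality then gives $R\le C$.

The counting in the next lemma is of the kind used in \cite{MR91}.

\begin{lemma}\label{lem:diffuse}
A $(q,n)$-encoder for $\Gamma$ yields a $(q,(\ln n)/q,K)$-diffuse process $X$ with $\eta_X\in\Gamma$. We may take $K=N$ if it has $N$ states, $K=n^a$ if it has anticipation $a$, and $K=n^{w-1}$ if it has a sliding-block decoder with a window of $w$ blocks.
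\end{lemma}

\begin{IEEEproof}
Take a strongly connected component with no outgoing edges. Run it in its stationary regime on independent uniform inputs, and let $X$ be the output. Since $\Gamma$ is closed and convex, $\eta_X\in\Gamma$.

Given the initial state, each path of $t$ edges has probability $n^{-t}$. At most $N$ of these paths share a label, by losslessness. At most $n^a$ share a label if the anticipation is $a$. In the last case, $t\ge w$ consecutive blocks determine the inputs at $t-w+1$ fixed times.
\end{IEEEproof}

This is the only step that uses the semiconstraints, and it uses them only on average.

We now relate $K$ to an exit time. Fix $L\ge1$, and draw a path from $P$ starting at $v$. Let $\tau$ be the first multiple of $q$ at which the $y$-value of the path lies outside $[-L,1]$.

\begin{lemma}\label{lem:parse}
Let $X$ be $(q,C-\eps,K)$-diffuse with $\eta_X\in\Gamma$. Suppose $\delta>0$ and $\E\,e^{(\eps+\delta)\tau}\le Z<\infty$ from every vertex. Then
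\[
K\ge\frac{\delta e^L}{c(L+q)Z^2}.
\]
\end{lemma}

\begin{IEEEproof}
Call a path stopped at time $\tau$ an \emph{excursion}. It goes \emph{up} if its $y$-value exceeds $1$, and \emph{down} otherwise. Let $\gamma$ be the first $T$ edges traced by $X$, where $q$ divides $T$. Parse $\gamma$ into consecutive excursions, $J_\uparrow$ going up and $J_\downarrow$ going down, followed by an unfinished remainder. Put $J=J_\uparrow+J_\downarrow+1$.

We first show that there must be many excursions. Consider a reference process that starts at a uniform vertex and repeatedly draws an excursion $\gamma'$ with probability proportional to $P(\gamma')e^{(\eps+\delta)|\gamma'|}$. Each normalizing constant is at most $Z$. Hence this process gives $\gamma$ probability at least $c^{-1}P(\gamma)e^{(\eps+\delta)T}Z^{-J}$. For the remainder, this uses the fact that the $P$-probabilities of its completions sum to its own. By Gibbs' inequality and \eqref{eq:cross},
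\[
(C-\eps)T-\ln K\le \ln c+CT-(\eps+\delta)T+\E[J]\ln Z.
\]
Therefore
\begin{equation}\label{eq:many}
\liminf_{T\to\infty}\frac{\E[J]}{T}\ge\frac{\delta}{\ln Z}.
\end{equation}

On the other hand, diffuseness makes down excursions rare. Summing over starting times and over all down excursions $\gamma'$, and using \eqref{eq:Py},
\[
\E[J_\downarrow]\le T\sum_{\gamma'}Ke^{-(C-\eps)|\gamma'|}
=TK\sum_{\gamma'}P(\gamma')e^{y(\gamma')+\eps|\gamma'|}\le cTKe^{-L}Z.
\]
Finally, $y(\gamma)\ge J_\uparrow-(L+cq)J_\downarrow-L$. By \eqref{eq:cross}, $\E[J_\uparrow]\le(L+cq)\E[J_\downarrow]+L$. Substituting the last two bounds in \eqref{eq:many} gives $\delta\le c(L+q)Ke^{-L}Z\ln Z$.
\end{IEEEproof}

\begin{theorem}\label{th:lower}
Let $\eps$ be small, and let $X$ be $(q,C-\eps,K)$-diffuse with $\eta_X\in\Gamma$. If $q\le1/\eps$, then
\begin{equation}\label{eq:lower1}
\ln K\ge W-c\lne-c\sqrt{q\ln\frac{2}{q\eps}}.
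\end{equation}
For every $q\ge2$,
\begin{equation}\label{eq:lower2}
\ln K\ge c^{-1}\sqrt q\,e^{-q\eps}-c\ln q.
\end{equation}
\end{theorem}

\begin{IEEEproof}
For \eqref{eq:lower1}, put $\kappa=\sqrt{q\eps}\le1$ and $M=A\sqrt{q\ln(2/\kappa)}$. Here $A$ is a large constant, and the constants $c$ below do not depend on it. Let $L=W-3M$. If $L<1$ there is nothing to prove.

Apply Lemma~\ref{lem:eigen} with $f=0$, $d=0$ and $\theta=\pi/(L+2M)=\pi/(W-M)$. Then $\theta=\Theta(\sqrt\eps)$, $s=O(\eps)$ and $|\lambda|=O(\eps)$. By \eqref{eq:W} and \eqref{eq:lambda},
\begin{equation}\label{eq:slack}
-\lambda\ge\eps\Bigl(1+\frac{2M-c}{W}\Bigr).
\end{equation}

Start the walk $Y$ at $L+M$, and observe it every $q$ steps. Before time $\tau$ we have $M\le Y\le L+M+1$, and there $\theta M/c\le\psi\le c$. Let $\Delta$ be the next increment of $Y$, and let $\psi'$ be the next value of $\psi$. Since $|\Delta|=O(1/\eps)$, the factor $e^{sY}$ remains bounded. Thus $\psi'\ge-c\theta|\Delta|$ always, and $\psi'\ge0$ if $|\Delta|\le M/2$. For large $A$, the Cauchy--Schwarz inequality and \eqref{eq:tails} give
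\[
\E\bigl[|\Delta|;\,|\Delta|>M/2\bigr]\le c\sqrt q\,(\kappa/2)^{A^2/c}\le\sqrt q\,\kappa^3\le M\kappa^3.
\]
Iterating \eqref{eq:eigen} $q$ times, we obtain
\[
\E[\psi';\text{ no exit}]\le e^{\lambda q}\psi+c\theta M\kappa^3\le e^{\lambda q+c\kappa^3}\psi.
\]
Now $\kappa^3=O(q\eps\cdot\sqrt q/W)$. By \eqref{eq:slack}, the last factor is at most $e^{-q\eps(1+2/W)}$ when $A$ is large. It follows that
\[
\Pr(\tau>j)\le cWe^{-j\eps(1+2/W)}
\]
for all multiples $j$ of $q$. Lemma~\ref{lem:parse} therefore applies with $\delta=\eps/W$ and $Z=O(W/\delta)=O(W^4)$. It gives $\ln K\ge L-c\lne$, which proves \eqref{eq:lower1}.

For \eqref{eq:lower2}, let $L=\sqrt q\,e^{-q\eps}/A$, and again assume $L\ge1$. For large $A$, \eqref{eq:tails} shows that each block keeps the walk in $[-L,1]$ with conditional probability at most $\frac12e^{-q\eps-1}$. Lemma~\ref{lem:parse} applies with $\delta=1/q$ and $Z=2e^{q\eps+1}=O(\sqrt q)$.
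\end{IEEEproof}

\begin{corollary}\label{cor:lower}
Each of $\ln\Edges(\eps)$, $C\cdot\Delay(\eps)$ and $C\cdot\Window(\eps)$ is at least $W-O(\lne)$.
\end{corollary}

\begin{IEEEproof}
Take an encoder of rate at least $C-\eps$, so that $qC/2\le\ln n\le qC$. Each of the three quantities is at least $\ln K+qC/2$, with the corresponding $K$ from Lemma~\ref{lem:diffuse}. If $q>1/\eps$, this exceeds $W$. Otherwise use \eqref{eq:lower1} and the inequality $c\sqrt{q\ln(2/\eps)}\le qC/2+O(\lne)$.
\end{IEEEproof}

\section{Bounding the Complexity from Above}\label{sec:above}

We first construct a random source that is as diffuse as Theorem~\ref{th:lower} permits and has exactly the right edge counts. We then turn it into an encoder in two different ways.

\subsection{A Diffuse Source of Constant Composition}

Fix a vertex $v_0$ of $H$. We write $\gamma^j$ for the prefix of length $j$ of a path $\gamma$.

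\begin{theorem}\label{th:source}
There are a constant $c_1$ and a multiple $d_1$ of $d_0$ such that the following holds for all large $L$. Let
\[
\theta=\pi/L,\qquad R=C-\tfrac12V\theta^2-c_1\theta^3,
\]
and let $T$ be a multiple of $d_1$ with $L^{13}\le T\le L^{14}$. There are a number $K=e^{L+O(\ln L)}$, a distribution $Q$ on paths of length $T$ from $v_0$, and a subset $\cG$ of its support with $Q(\cG)\ge3/4$, such that every $\gamma\in\cG$ satisfies:
\begin{enumerate}
\item[(P1)] $\gamma$ is closed and $\nu(\gamma)=T\eta_T$.
\item[(P2)] $Q(\gamma^j)/Q(\gamma^i)\le Ke^{-R(j-i)}$ for $0\le i\le j\le T$.
\item[(P3)] $Q(\gamma^j)\le T^{-6}e^{-Rj}$ for $c_1\ln L\le j\le T$.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
The path will consist mostly of long stages in which the information walk is confined to an interval of length $L$. A small tilt in each stage steers the remaining edge frequencies, following Blackwell's approachability strategy \cite{Bla56}. Short stretches of higher entropy separate the stages and correct the final counts.

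\emph{Step 1: Building blocks.} Let $\kappa=(C_H-C)/2$. Let $\zeta_1,\zeta_2,\dots$ be a basis of the lattice of integer circulations whose entries sum to zero. Fix a large integer $b$ with the following properties.
\begin{enumerate}
\item[(B1)] Every vertex has a path of length $b$ to $v_0$.
\item[(B2)] From every vertex there is a path of length $b$ with $y\ge2\beta_0+2$, and another with $y\le-2\beta_0-2$.
\item[(B3)] There is a set $\cU$ of at least $e^{(C+\kappa)b}$ closed paths of length $b$ at $v_0$ with a common count vector $\nu_0$. Each $\nu_0\pm\zeta_i$ is also the count vector of a closed path of length $b$ at $v_0$.
\end{enumerate}
Property (B1) follows from aperiodicity. For (B2), recall that $\eta^*$ is positive, $\eta^*(y)=0$, and $y$ is not a coboundary. So $H$ has cycles on which $y$ takes each sign. For (B3), start with a fixed closed path at $v_0$ that uses each edge more than $\max_i\|\zeta_i\|_\infty$ times. Extend it to length $b$ by closed paths, and keep the most frequent count vector. Each $\nu_0\pm\zeta_i$ is then a positive integer circulation, so it has an Eulerian cycle.

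A \emph{free loop} is a uniformly random member of $\cU$. Put $d_1=bd_0$.

\emph{Step 2: Layout.} Let
\[
T_1=b\lceil L^5\rceil,\qquad N_1=\Bigl\lceil\frac{3L}{\kappa b}\Bigr\rceil,\qquad J=\Bigl\lfloor\frac{(1-\theta^3)T}{T_1+N_1b}\Bigr\rfloor.
\]
The path has $J$ rounds. Each round consists of $N_1$ free loops followed by a \emph{stage}, which is a closed path of length $T_1$ at $v_0$. The path ends with a \emph{closing part} of $N_2$ loops of length $b$, where $N_2$ makes the total length $T$. Thus $N_2=\Theta(T/L^3)$ and $J=\Theta(T/L^5)=\Omega(L^8)$.

Define the target $\eta_0$ of the stages by
\[
JT_1\eta_0=T\eta_T-(JN_1+N_2)\nu_0.
\]
It is a circulation of total mass $1$, and $\|\eta_0-\eta^*\|=O(\theta^3)$. Put $d=-\eta_0(y)$, so that $d=O(\theta^3)$ and $\eta_0(y_d)=0$. Let $z_i$ be the sum of the count vectors of the first $i$ stages, minus $iT_1\eta_0$. Let $\Pi$ be the orthogonal projection onto $F$.

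\emph{Step 3: A stage.} In stage $i$ we use the tilt
\[
f=-A\theta^{3/2}\frac{\Pi z_{i-1}}{\|\Pi z_{i-1}\|},
\]
with $f=0$ if $\Pi z_{i-1}=0$. Here $A$ is a large constant. Take $\psi$, $\beta$ and $\lambda$ from Lemma~\ref{lem:eigen}. Call a pair $(v,Y)$ \emph{inside} if $0<Y+\beta(v)<L$.

Start at $(v_0,L/2)$ and move $b$ edges at a time. From $(v,Y)$, consider the paths $\gamma$ of length $b$ from $v$ for which $(v',Y')$ is inside, where $v'$ is the end of $\gamma$ and $Y'=Y+y_d(\gamma)$. Choose one with probability
\[
P(\gamma)e^{f(\gamma)}\psi(v',Y')/\Psi(v,Y),
\]
where $\Psi$ is the normalizing sum. After $T_1-b$ edges, return to $v_0$ along a fixed path given by (B1).

At the excluded endpoints $\psi\le0$, so \eqref{eq:eigen} gives $\Psi\ge e^{\lambda b}\psi$. By (B2), some move ends inside at distance at least $1$ from the boundary, so $\Psi\ge1/(cL)$. Also $\psi\le c$ inside. Call a run of consecutive moves a \emph{segment}. The factors $\psi/\Psi$ telescope, so a segment $\gamma$ of $j$ edges satisfies
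\begin{equation}\label{eq:segment}
Q(\gamma\mid\text{past})\le cL\,P(\gamma)e^{f(\gamma)-\lambda j}.
\end{equation}

The $y_d$-values of the prefixes of a segment lie in an interval of length $L+O(1)$ that is determined by the past. We may therefore combine \eqref{eq:segment} with \eqref{eq:lambda} and with Corollary~\ref{cor:confine}, applied to the tilts $2f$ and $0$. When $f\ne0$ this gives
\[
\E[e^{f(\gamma)}\mid\text{past}]\le cL^2e^{c(A^2+1)\theta^3j},\qquad
\E[e^{-f(\gamma)}\mid\text{past}]\le cL^2e^{(c-A^2/c)\theta^3j},
\]
with $c$ independent of $A$. Fix $A$ so that $c-A^2/c\le-2$, and put $c_2=c(A^2+1)$. Consider the following event:
\begin{enumerate}
\item[(G1)] Every segment $\gamma$ satisfies $f(\gamma)\le c_2\theta^3|\gamma|+3\ln T$.
\item[(G2)] In every stage with $f\ne0$, the full segment $\gamma$ of length $T_1-b$ satisfies $f(\gamma)\ge\theta^3|\gamma|$.
\end{enumerate}
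By Markov's inequality and a union bound, it fails with probability at most $cL^2/T+cTL^2e^{-L^2/c}=o(1)$. Let $\cG$ be the set of paths in the support of $Q$ on which it holds.

\emph{Step 4: The closing part.} Assume (G1) and (G2). If $f\ne0$ in stage $i$, then
\[
\langle f,z_i-z_{i-1}\rangle\ge\theta^3(T_1-b)-O(\|f\|)-T_1\eta_0(f)\ge0,
\]
because $\eta_0(f)=O(\theta^3\|f\|)$. Hence $\|\Pi z_i\|^2\le\|\Pi z_{i-1}\|^2+O(T_1^2)$ for every $i$, and
\[
\|\Pi z_J\|=O(T_1\sqrt J)=O(T/L^4).
\]
Each stage has $|y_d|=O(L)$, so $\langle y_d,z_J\rangle=O(JL)=O(T/L^4)$. Moreover, $z_J$ is an integer circulation whose entries sum to zero. By \eqref{eq:split}, $\|z_J\|=O(T/L^4)=O(N_2/L)$.

We can thus write $-z_J$ as a sum of $O(N_2/L)$ vectors $\pm\zeta_i$. For each of them, place in the closing part a fixed loop with count vector $\nu_0\pm\zeta_i$. Let the other loops be free, with at least $C/\kappa$ free loops between any two fixed ones. The closing part has count vector $N_2\nu_0-z_J$, which proves (P1). If (G1) or (G2) fails, let all its loops be free. This completes the definition of $Q$.

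\emph{Step 5: Diffuseness.} For $\gamma\in\cG$, define the \emph{gain} of the time interval $(i,j]$ as
\[
\ln\frac{Q(\gamma^i)}{Q(\gamma^j)}-R(j-i).
\]
Gains are additive, and an interval of bounded length gains at least $-O(1)$. A free loop gains at least $\kappa b$. So the $N_1$ free loops of a round gain at least $3L$, and any interval inside them or inside the closing part gains at least $-O(1)$.

By \eqref{eq:Py}, \eqref{eq:segment}, \eqref{eq:lambda} and (G1), a segment of length $j$ gains at least
\[
-L-O(\ln L)+j\bigl(C-|d|-c_2\theta^3-\tfrac12V\theta^2-c\theta^3-R\bigr).
\]
For large $c_1$ the coefficient of $j$ is non-negative. Hence any interval inside a stage gains at least $-L-O(\ln L)$. An interval that meets several stages contains the free loops preceding each of them except the first. These make up for the loss in that stage. Thus every interval gains at least $-L-O(\ln L)$, which is (P2).

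Finally, the interval $(0,j]$ gains at least $\kappa j-O(1)$ if $j\le N_1b$, and at least $3L-\ln K$ otherwise. Both exceed $6\ln T$ in the range of (P3), provided $c_1$ is large.
\end{IEEEproof}

We now fix the parameters for the next two subsections. Let $\eps$ be small. Take $L=W+O(1)$ so that $R\ge C-\eps+\theta^3$, which is possible by \eqref{eq:W}. For a large constant $c_3$, let
\begin{equation}\label{eq:range}
c_3\lne\le q\le1/\eps,\qquad n=\bigl\lceil e^{(C-\eps)q}\bigr\rceil.
\end{equation}
Choose $T$ as in Theorem~\ref{th:source} and divisible by $q$, and let $S=T/q$. Then
\begin{equation}\label{eq:params}
q\ge c_1\ln L,\qquad T^6\le n,\qquad n+1\le e^{Rq},\qquad \ln K=W+O(\lne).
\end{equation}

Both encoders below output only subwords of concatenations of closed paths with count vector $T\eta_T$. An output $\omega$ therefore has $\fr^k_\omega=\eta_T+O(T/|\omega|)$, so both are encoders for $\Gamma$. Suppose, in addition, that some member of $\Gsi$ is an interior point of $\Gamma\cap\cP(\cD)$ relative to $\cP(\cD)$. Then so is $\eta_T$, and all sufficiently long outputs are admissible. This is the eventual containment considered in \cite{EMS16b}.

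\subsection{Encoders with Few States and Small Anticipation}

Consider the count vectors $\nu$ of paths from $v_0$ with lengths $0,q,\dots,T$. A count vector determines the length and the last vertex of the path. Let $M=\lceil4TK\rceil$. At length $T$, put $x(T\eta_T)=M$, and $x(\nu)=0$ for all other $\nu$. At shorter lengths, put
\begin{equation}\label{eq:recursion}
x(\nu)=\min\Bigl\{M,\ \Bigl\lfloor\frac1{n+1}\sum_{\gamma'}x\bigl(\nu+\nu(\gamma')\bigr)\Bigr\rfloor\Bigr\},
\end{equation}
where $\gamma'$ ranges over the paths of length $q$ from the last vertex. This is a capped version of Franaszek's recursion for approximate eigenvectors (see \cite{MRS01}).

\begin{lemma}\label{lem:root}
We have $x(0)=M$.
\end{lemma}

\begin{IEEEproof}
Let $\gamma$ be a prefix of $t$ blocks of a member of $\cG$, and let $g(\gamma)=Q(\cG\mid\gamma)$. Define $\rho$ to be $2K$ on the empty path, and
\[
\rho(\gamma\gamma')=\max\{1,\ (n+1)Q(\gamma'\mid\gamma)\rho(\gamma)\}
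\]
for a block $\gamma'$. Unrolling this definition and using (P2), (P3) and \eqref{eq:params} gives $1\le\rho(\gamma)\le K$ for $t\ge1$. We claim that for $t\ge1$,
\begin{equation}\label{eq:induct}
x(\nu(\gamma))\ge\frac MK\,\rho(\gamma)\Bigl(g(\gamma)-(S-t)\frac KM\Bigr).
\end{equation}
For $t=S$ this follows from (P1). Assume it holds for $t+1$. Since $x\ge0$, the quantity inside the floor in \eqref{eq:recursion} is at least
\[
\frac MK\rho(\gamma)\sum_{\gamma'}Q(\gamma'\mid\gamma)\Bigl(g(\gamma\gamma')-(S-t-1)\frac KM\Bigr)
=\frac MK\rho(\gamma)\Bigl(g(\gamma)-(S-t-1)\frac KM\Bigr).
\]
Taking the floor loses at most $1\le\rho(\gamma)$. The cap is harmless for $t\ge1$, because the right-hand side of \eqref{eq:induct} is at most $M$. This proves the claim. At $t=0$, the same computation shows that the floor is at least $2M(\frac34-SK/M)\ge M$.
\end{IEEEproof}

We may therefore identify the final vector $T\eta_T$ with the initial vector $0$. The encoder is obtained by the stethering method of \cite{AGW77,AMR95}, whose short analysis we include.

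\begin{construction}\label{con:A}
The states are the pairs $(\nu,i)$, where $\nu$ has length less than $T$ and $0\le i<x(\nu)$. For each $\nu$, list the pairs $(\gamma',i')$ with $0\le i'<x(\nu+\nu(\gamma'))$ in lexicographic order, numbered from $0$. By \eqref{eq:recursion} there are at least $(n+1)x(\nu)$ of them. On input $u\in[n]$, the state $(\nu,i)$ takes the pair numbered $(n+1)i+u$. It outputs the label of $\gamma'$ and moves to $(\nu+\nu(\gamma'),i')$.
\end{construction}

\begin{theorem}\label{th:A}
For $q$ and $n$ as in \eqref{eq:range}, Construction~\ref{con:A} is a $(q,n)$-encoder for $\Gamma$ with at most $e^{W+O(\lne)}$ states. Its delay is at most $W/C+O(q)$.
\end{theorem}

\begin{IEEEproof}
There are at most $M(T+1)^{|\cD|}$ states. Consider two paths from the same state that have the same labels but different first inputs. Their first coordinates agree at all times. Let $\Delta_t$ be the difference of their second coordinates after $t$ steps. Then $\Delta_1\ne0$ and
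\[
\Delta_{t+1}=(n+1)\Delta_t+(u-u'),\qquad |u-u'|\le n-1.
\]
Hence $|\Delta_{t+1}|-1\ge(n+1)(|\Delta_t|-1)+1$, and $|\Delta_t|>n^{t-2}$ for $t\ge2$. The two paths never merge, so the graph is lossless. Since $|\Delta_t|<M$, the anticipation is at most $2+\log_nM$. The delay is thus at most $3q+(\ln M)/(C-\eps)=W/C+O(q)$.
\end{IEEEproof}

\subsection{Encoders with a Short Decoder Window}

The decoder for Construction~\ref{con:A} must track the state. To obtain a sliding-block decoder we choose the decoder first, and let the encoder search for a preimage, as in trellis shaping \cite{For92}. We take the decoder to be a random function. The difficulty is that one time-invariant function must serve every input sequence.

We use Janson's inequality \cite{Jan90}. Let $A_1,A_2,\dots$ be a finite family of sets of independent Bernoulli variables, and let $I_i$ indicate that all variables in $A_i$ equal $1$. For positive weights $p_i$,
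\begin{equation}\label{eq:janson}
\Pr(\text{all }I_i=0)\le\exp\Biggl(-\frac{\bigl(\sum_ip_i\,\E I_i\bigr)^2}{\sum_{(i,j):\,A_i\cap A_j\ne\emptyset}p_ip_j\,\E I_iI_j}\Biggr),
\end{equation}
where the ordered pairs include $i=j$. The weighted form follows from the usual one by repeating sets and passing to a limit.

Identify each path in $\cG$ with its label $x=x_1\dots x_S$, viewed as a word of $S$ blocks. Let
\[
w=1+\lceil\log_n(KT^6)\rceil\le S.
\]
Given a word $\alpha$ of $w-1$ blocks, we place it in positions $2-w,\dots,0$ of $x$. We write $x[t]=x_{t-w+1}\dots x_t$ for $1\le t\le S$.

\begin{lemma}\label{lem:hash}
There is a function $D:(\Sigma^q)^w\to[n]$ with the following property. For every $\alpha$ and every $u\in[n]^S$, some $x\in\cG$ satisfies $D(x[t])=u_t$ for all $1\le t\le S$.
\end{lemma}

\begin{IEEEproof}
Choose the values of $D$ independently and uniformly. There are at most $|\Sigma|^{2T}$ pairs $(\alpha,u)$. It suffices to show that a fixed pair fails with probability at most $e^{-T^3/8}$.

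We use the following consequence of (P2), (P3) and \eqref{eq:params}. Suppose that on some disjoint intervals $I\subseteq\{1,\dots,S\}$, each block is prescribed as a function of the preceding blocks. By successive conditioning, the $Q$-mass of the words in $\cG$ that obey this prescription is at most the product, over the intervals, of
\begin{equation}\label{eq:prescribe}
\begin{cases}T^{-6}n^{-|I|}&\text{if }1\in I,\\ Kn^{-|I|}\le T^{-6}n^{-|I|+w-1}&\text{otherwise.}\end{cases}
\end{equation}

Let $\cG'$ consist of the $x\in\cG$ for which the strings $x_{t-w+2}\dots x_t$, $0\le t\le S$, are distinct. Equality of two given such strings prescribes the part of the later one that lies in $\{1,\dots,S\}$. By \eqref{eq:prescribe} this has mass at most $T^{-6}$. Hence $Q(\cG')\ge1/2$.

Next we pass to independent variables, by a coupling argument in the style of \cite{McD81}. For a window $\omega$ and $j\in[n]$, let $\xi(\omega,j)$ indicate that $D(\omega)=j$. Say that $x\in\cG'$ \emph{succeeds} if $\xi(x[t],u_t)=1$ for all $t$. Each $x\in\cG'$ uses each window at most once. Fix a window $\omega$ and condition on the variables of all other windows. Then either some word succeeds regardless, or some word succeeds exactly when $\xi(\omega,j)=1$ for some $j$ in a certain set $B\subseteq[n]$. The latter event has probability $|B|/n$. If the variables $\xi(\omega,\cdot)$ are replaced by independent Bernoulli$(1/n)$ variables, its probability is at most $|B|/n$. Replacing one window at a time, we may assume that all the $\xi(\omega,j)$ are independent.

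Apply \eqref{eq:janson} to the words $x\in\cG'$ with weights $Q(x)$. The numerator is at least $\frac14n^{-2S}$. For the denominator, fix $x$. For $x'\in\cG'$, let $\cJ$ be the set of times $t$ at which $x'[t]$ is one of the windows of $x$. The two words succeed together with probability at most $n^{-2S+|\cJ|}$. We claim that
\begin{equation}\label{eq:overlap}
\sum_{x'\in\cG':\,\cJ\ne\emptyset}Q(x')\,n^{|\cJ|}\le2T^{-3}.
\end{equation}

Split $\cJ$ into $r$ maximal runs of consecutive times. Since $x\in\cG'$, the windows of $x'$ in a run match consecutive windows of $x$. A run is therefore described by its first time, its last time and one position in $x$. There are at most $T^{3r}$ descriptions in total.

A description prescribes $x'$ on $\{1,\dots,S\}\cap\bigcup_{t\in\cJ}[t-w+1,t]$. Let $I$ be a maximal interval of this set, containing $j$ elements of $\cJ$ that form $r'$ runs. Distinct runs are separated by at least one position, so $|I|\ge j+r'-1$. If $1\notin I$, there are $w-1$ more positions before the first run. In both cases the factor \eqref{eq:prescribe} is at most
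\[
T^{-6}n^{-j-(r'-1)}\le n^{-j}T^{-6r'}.
\]
Multiplying over the intervals, each description contributes at most $T^{-6r}$ to \eqref{eq:overlap}. Summing $T^{-3r}$ over $r\ge1$ proves the claim.

The denominator in \eqref{eq:janson} is thus at most $2T^{-3}n^{-2S}$, and the failure probability is at most $e^{-T^3/8}$.
\end{IEEEproof}

\begin{construction}\label{con:B}
Fix $D$ as in Lemma~\ref{lem:hash}, and fix a word $x(\alpha,u)$ provided by the lemma for each pair $(\alpha,u)$. The states are the pairs $(x,u_1\dots u_t)$ with $x\in\cG$, $0\le t<S$ and $u_i\in[n]$. On input $u_{t+1}$, the encoder outputs $x_{t+1}$ and appends $u_{t+1}$ to the stored inputs. When $S$ inputs $u$ have been stored, it clears them and replaces $x$ by $x(\alpha,u)$, where $\alpha$ consists of the last $w-1$ blocks of $x$.
\end{construction}

\begin{theorem}\label{th:B}
For $q$ and $n$ as in \eqref{eq:range}, Construction~\ref{con:B} is a $(q,n)$-encoder for $\Gamma$. It has a sliding-block decoder with a window of at most $W/C+O(q)$ symbols.
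\end{theorem}

\begin{IEEEproof}
The end states and the label of a path determine all the words $x$ that it uses. Consecutive words determine each complete frame of $S$ inputs through $D$, and the last state contains the remaining inputs. So the graph is lossless. The input at time $t$ is the value of $D$ on the $w$ output blocks ending at time $t+S$. The window is
\[
wq\le2q+\frac{\ln(KT^6)}{C-\eps}=W/C+O(q).
\]
\end{IEEEproof}

We can now state the main result.

\begin{theorem}\label{th:main}
Let $\Gamma$ be a proper SCS. As $\eps\to0$, each of
\[
\ln\Edges(\eps),\qquad C\cdot\Delay(\eps),\qquad C\cdot\Window(\eps)
\]
equals
\[
\pi\sqrt{\frac V{2\eps}}+O\Bigl(\ln\frac1\eps\Bigr).
\]
For $c_3\lne\le q\le1/\eps$,
\[
W-O\Bigl(\ln\frac1\eps+\sqrt{q\ln\frac2{q\eps}}\Bigr)\le\ln\States(q,\eps)\le W+O\Bigl(\ln\frac1\eps\Bigr).
\]
In particular, $\ln\States(q,\eps)=(1+o(1))W$ if also $q=o(1/\eps)$. For $q=\lceil c_3\lne\rceil$, one encoder attains the bounds on states, edges and delay simultaneously.
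\end{theorem}

\begin{IEEEproof}
The lower bounds are Corollary~\ref{cor:lower} and, with Lemma~\ref{lem:diffuse}, Theorem~\ref{th:lower}. The upper bound on states is Theorem~\ref{th:A}. The other upper bounds follow from Theorems~\ref{th:A} and~\ref{th:B} with $q=\lceil c_3\lne\rceil$, for which $n$ is polynomial in $1/\eps$.
\end{IEEEproof}

The theorem covers binary inputs as well. For a $p:q$ encoder with $q$ in the stated range, take $\eps$ to be its gap $C-(p/q)\ln2$, so that $n=2^p$ in \eqref{eq:range}.

\subsection{A Short Case Study}

Let $\Sigma=\{0,1\}$, $k=1$, and $\Gamma=\{\mu:\mu(1)\le p\}$ with $0<p<\frac12$. The maxentropic source is Bernoulli$(p)$, and
\[
V=p(1-p)\ln^2\frac{1-p}{p}.
\]
For $p=\frac14$ we have $C\approx0.562$ and $V\approx0.226$. Hence $W\approx1.06/\sqrt\eps$ and $W/C\approx1.88/\sqrt\eps$. At $\eps=10^{-4}$, these leading terms correspond to a state of about $152$ bits and a delay of about $188$ symbols. The leading term $(\ln q)/(2q)$ of the loss of a constant-composition block code reaches the same gap at $q\approx55{,}000$. These figures omit the lower-order terms, whose constants we have not optimized.

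The large number of states does not make the encoder expensive to describe. For $q=O(\lne)$, Construction~\ref{con:A} needs only the polynomially large table \eqref{eq:recursion} and arithmetic on integers of $O(W)$ bits. The graph on the count vectors has polynomially many vertices and already has capacity at least $C-\eps$. The growth to $e^W$ occurs entirely when its vertices are split to obtain a fixed rate.

\section{Combining Memory with Anticipation}\label{sec:span}

Construction~\ref{con:A} has a short delay, but its decoder remembers the state. Construction~\ref{con:B} has a short window, but the window lies far ahead of the symbol being decoded. We now show that a sliding-block decoder cannot avoid both drawbacks. When memory and anticipation are counted together, block encoders are optimal up to a constant factor.

\begin{theorem}\label{th:span}
For a proper SCS, $\Span(\eps)=\Theta(\eps^{-1}\lne)$.
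\end{theorem}

\begin{IEEEproof}
For the upper bound, let $q$ be a large multiple of $d_0$. By Whittle's formula \cite{Whi55}, there are $e^{qh(\eta_q)-O(\ln q)}$ closed paths at $v_0$ with count vector $q\eta_q$. Since $h(\eta_q)=C-O(1/q)$, their labels form a one-state encoder of span $q$ and rate $C-O((\ln q)/q)$.

For the lower bound, consider an encoder of rate at least $C-\eps$ with a sliding-block decoder. We may assume $m\ge0$. Put $w=m+a+1$, so the span is $B=wq$. By Corollary~\ref{cor:lower}, $B\ge\eps^{-1/2}/c$.

In a component as in Lemma~\ref{lem:diffuse}, fix a left-infinite path. Continue it with independent uniform inputs $U_1,U_2,\dots$. Let $X_1,X_2,\dots$ be the output blocks, let $Q$ be their law, and write $X^t=X_1\dots X_t$. Start the chain $P$ at the vertex of $H$ where the fixed past ends, and put
\[
\xi_t=\ln\frac{Q(X^t)}{P(X^t)}.
\]
The divergence $\E\xi_t$ is non-decreasing in $t$.

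For $t\ge a$, let $\Theta_t=(U_{t-a+1},\dots,U_t)$ be the inputs not yet decoded, and let $b_t=-\ln Q(\Theta_t\mid X^t)$. The inputs $U^t$ determine $X^t$, and $X^t$ determines $U^{t-a}$. Hence $Q(X^t)Q(\Theta_t\mid X^t)=n^{-t}$, that is,
\begin{equation}\label{eq:buffer}
\xi_t=-\ln P(X^t)-t\ln n+b_t.
\end{equation}
Since $\E b_t\le a\ln n$, Lemma~\ref{lem:max} gives $\limsup_t\E\xi_t/t\le q\eps$. So there is a time $t\ge a$ with
\begin{equation}\label{eq:delta}
\delta:=\E\xi_{t+4w}-\E\xi_t\le8B\eps.
\end{equation}

The decoder expresses $\Theta_t$ as a function of the blocks $X_{t-w+2},\dots,X_{t+a}$. It is therefore defined under $P$ as well. Let $g_t=-\ln P(\Theta_t\mid X^t)$. By the Markov property, $g_t$ depends only on these blocks and on the vertex of $H$ reached after block $t$.

Put $t'=t+3w$, and consider the three conditional log-likelihood ratios
\[
\xi_{t'}-\xi_t,\qquad g_t-b_t,\qquad g_{t'}-b_{t'}.
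\]
By the chain rule and data processing, each has mean at most $\delta$. Any such ratio $\xi$ satisfies $\E e^{-\xi}\le1$, and so $\E|\xi|\le\E\xi+2$. By \eqref{eq:buffer}, a signed sum of the three ratios equals
\[
\Xi=-\ln P(X_{t+1}\dots X_{t'}\mid X^t)-3w\ln n+g_{t'}-g_t.
\]
Markov's inequality gives $Q(|\Xi|\le6(\delta+2))\ge1/2$.

Now draw the first $t$ blocks from $Q$ and the next $4w$ blocks from $P$. The divergence of $Q$ from this law is $\delta$. Consider the middle part formed by blocks $t+w+1,\dots,t+2w$, which has $B$ symbols. Fix the blocks before it, the vertex at its end, and the blocks after it. Then $g_t$ and $g_{t'}$ are fixed, so $\Xi$ is a constant plus the $y$-value of the middle part. Applying \eqref{eq:tails} and summing over the end vertex, the event $|\Xi|\le6(\delta+2)$ has probability at most $c(\delta+2)/\sqrt B$ under this law.

By data processing,
\[
\delta\ge\frac12\ln\frac{\sqrt B}{c(\delta+2)}-\ln2.
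\]
Thus $\delta\ge\frac16\ln B-O(1)=\Omega(\lne)$. Together with \eqref{eq:delta}, this proves the theorem.
\end{IEEEproof}

In particular, one-state encoders exist at block length $c\eps^{-1}\lne$. By \eqref{eq:lower2}, at block length $\alpha\eps^{-1}\lne$ with $0<\alpha<\frac12$, the logarithm of the number of states is still $\Omega(\eps^{\alpha-1/2})$.

\section{Conclusions and Discussion}\label{sec:conc}

We determined the size, delay and decoder window of optimal encoders for a proper SCS, with the exact leading constant and a logarithmic error term. The leading terms depend on the system only through $C$ and $V$, however many semiconstraints it has. We also found that states, edges and anticipation can be minimized together, whereas the memory and anticipation of a sliding-block decoder cannot.

Several questions remain. Construction~\ref{con:B} relies on a random function, and an explicit decoder with the optimal window and an efficient encoder would be useful. For block lengths between $1/\eps$ and $\eps^{-1}\lne$, we have the lower bound \eqref{eq:lower2} on the number of states but no matching construction. The constant in Theorem~\ref{th:span} is also undetermined.

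Finally, our results exclude the case $C=C_H$, in which the semiconstraints cost no capacity and $V=0$. Binary DC-free coding is an example. There the leading term $W$ vanishes, and we expect the complexity to depend on the number of active semiconstraints and on their arithmetic.

\begin{thebibliography}{99}

\bibitem{ACH83} R.~L. Adler, D.~Coppersmith, and M.~Hassner, ``Algorithms for sliding block codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~29, pp.~5--22, 1983.

\bibitem{AGW77} R.~L. Adler, L.~W. Goodwyn, and B.~Weiss, ``Equivalence of topological Markov shifts,'' \emph{Israel J. Math.}, vol.~27, pp.~49--63, 1977.

\bibitem{Ash96} J.~J. Ashley, ``A linear bound for sliding-block decoder window size, II,'' \emph{IEEE Trans. Inf. Theory}, vol.~42, pp.~1913--1924, 1996.

\bibitem{AMR95} J.~J. Ashley, B.~H. Marcus, and R.~M. Roth, ``Construction of encoders with small decoding look-ahead for input-constrained channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~41, pp.~55--76, 1995.

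\bibitem{BG02} R.~A. Berry and R.~G. Gallager, ``Communication over fading channels with delay constraints,'' \emph{IEEE Trans. Inf. Theory}, vol.~48, pp.~1135--1149, 2002.

\bibitem{Bla56} D.~Blackwell, ``An analog of the minimax theorem for vector payoffs,'' \emph{Pacific J. Math.}, vol.~6, pp.~1--8, 1956.

\bibitem{BD97} \'E.~Brunet and B.~Derrida, ``Shift in the velocity of a front due to a cutoff,'' \emph{Phys. Rev. E}, vol.~56, pp.~2597--2604, 1997.

\bibitem{BS17} S.~Buzaglo and P.~H. Siegel, ``Weakly constrained codes via row-by-row coding,'' in \emph{Proc. IEEE Inf. Theory Workshop}, 2017.

\bibitem{Chi70} T.~M. Chien, ``Upper bound on the efficiency of dc-constrained codes,'' \emph{Bell Syst. Tech. J.}, vol.~49, pp.~2267--2287, 1970.

\bibitem{EMS16a} O.~Elishco, T.~Meyerovitch, and M.~Schwartz, ``Semiconstrained systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, pp.~1688--1702, 2016.

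\bibitem{EMS16b} O.~Elishco, T.~Meyerovitch, and M.~Schwartz, ``Encoding semiconstrained systems,'' arXiv:1601.05594, 2016.

\bibitem{For92} G.~D. Forney, Jr., ``Trellis shaping,'' \emph{IEEE Trans. Inf. Theory}, vol.~38, pp.~281--300, 1992.

\bibitem{GWA22} Y.~C. G\"ultekin, F.~M.~J. Willems, and A.~Alvarado, ``Band-ESS: Streaming enumerative coding with applications to probabilistic shaping,'' arXiv:2208.07111, 2022.

\bibitem{Jan90} S.~Janson, ``Poisson approximation for large deviations,'' \emph{Random Structures Algorithms}, vol.~1, pp.~221--229, 1990.

\bibitem{KN96} A.~S. Khayrallah and D.~L. Neuhoff, ``Coding for channels with cost constraints,'' \emph{IEEE Trans. Inf. Theory}, vol.~42, pp.~854--867, 1996.

\bibitem{MR91} B.~H. Marcus and R.~M. Roth, ``Bounds on the number of states in encoder graphs for input-constrained channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~37, pp.~742--758, 1991.

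\bibitem{MRS01} B.~H. Marcus, R.~M. Roth, and P.~H. Siegel, \emph{An Introduction to Coding for Constrained Systems}, 5th~ed., lecture notes, 2001.

\bibitem{McD81} C.~McDiarmid, ``General percolation and random graphs,'' \emph{Adv. Appl. Probab.}, vol.~13, pp.~40--60, 1981.

\bibitem{MJKL26} P.~Mishra, S.~Jaggi, N.~Kashyap, and M.~Langberg, ``Error-correcting weakly constrained codes: Constructions and achievable rates,'' arXiv:2605.09113, 2026.

\bibitem{Nag61} S.~V. Nagaev, ``More exact statement of limit theorems for homogeneous Markov chains,'' \emph{Theory Probab. Appl.}, vol.~6, pp.~62--81, 1961.

\bibitem{PP90} W.~Parry and M.~Pollicott, \emph{Zeta Functions and the Periodic Orbit Structure of Hyperbolic Dynamics}, Ast\'erisque, vol.~187--188, 1990.

\bibitem{SB16} P.~Schulte and G.~B\"ocherer, ``Constant composition distribution matching,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, pp.~430--434, 2016.

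\bibitem{SG17} P.~Schulte and B.~C. Geiger, ``Divergence scaling of fixed-length, binary-output, one-to-one distribution matching,'' arXiv:1701.07371, 2017.

\bibitem{Tse94} D.~N.~C. Tse, ``Variable-rate lossy compression and its effects on communication networks,'' Ph.D. dissertation, MIT, 1994.

\bibitem{Whi55} P.~Whittle, ``Some distribution and moment formulae for the Markov chain,'' \emph{J. Roy. Statist. Soc. Ser. B}, vol.~17, pp.~235--242, 1955.

\end{thebibliography}

\end{document}
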